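\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sM}{\mathcal{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A Nash embedding theorem for CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an isometric embedding theorem for strictly pseudoconvex CR
manifolds. Given a smooth or real-analytic contact form on a compact such
manifold of dimension at least five, there is a CR embedding of the same
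class into a sphere of Hilbert space that induces a constant multiple of the
contact form together with its Webster metric. The radius of the sphere can be
any number greater than one, and this range is sharp. We prove the same result
for every germ of a real-analytic strictly pseudoconvex hypersurface, and we
determine which compact pieces of a CR manifold can be embedded.
Finally, we show that no such theorem holds in any indefinite signature, even
locally, for hyperquadrics in Hilbert space with finitely many negative
eigenvalues.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

A strictly pseudoconvex CR manifold $M$ carries a Riemannian metric as soon as
a contact form is chosen. Let $H \subset TM$ be the complex tangent bundle,
which has codimension one, and let $J$ be its complex structure. We assume
$\dim M \geq 3$. By a \emph{contact form} we mean a real one-form $\theta$
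with kernel $H$ such that $d\theta(v,Jv)>0$ for nonzero $v \in H$. Its Reeb
field $T$ is defined by $\theta(T)=1$ and $d\theta(T,\cdot)=0$. The
\emph{Webster metric} $g_\theta$ equals $\frac12 d\theta(\cdot,J\cdot)$ on $H$
and has $T$ as a unit normal to $H$; see \cite{Webster}.

On the Hilbert space $\ell^2$ let $g_0$ be the flat metric, and put
\begin{equation}
\theta_0 := \Im \langle dZ,Z\rangle, \qquad
S^\infty(R) := \{ Z \in \ell^2 : \norm{Z}=R \}, \qquad
S^\infty := S^\infty(1).
\end{equation}
On a finite dimensional unit sphere, $g_0$ restricts to the Webster metric of
$\theta_0$. We call a CR embedding $F \colon M \to S^\infty(R)$
\emph{isometric for $\theta$} if
\begin{equation}
F^*\theta_0 = \theta \qquad \text{and} \qquad F^* g_0 = g_\theta .
\end{equation}
Throughout, $\kappa$ stands for $\infty$ or $\omega$, so that $C^\kappa$ means
smooth or real-analytic. A real-analytic CR manifold is a hypersurface in a
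complex manifold, and a real-analytic CR mapping to $\ell^2$ is the restriction
of a holomorphic mapping defined near that hypersurface.

\begin{thm} \label{thm:nash}
Let $M$ be the boundary of a relatively compact strictly pseudoconvex domain in
a Stein space that is nonsingular near $M$, and let $\theta$ be a contact form
on $M$. Suppose that $M$ and $\theta$ are of class $C^\kappa$, and let $R>1$.
Then for every sufficiently large constant $\Lambda$ there is a $C^\kappa$ CR
embedding $M \to S^\infty(R)$ that is isometric for $\Lambda\theta$.
\end{thm}

Every compact connected strictly pseudoconvex CR manifold of dimension at least
five is such a boundary; see \cite{BdM,HL,Ohsawa,Rossi}. If only the contact
form matters, then no constant is needed, as $F/\sqrt{\Lambda}$ induces
$\theta$ itself.

A real-analytic germ need not be a piece of a compact real-analytic
hypersurface, and so the local problem is a separate one. Its solution is
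the CR analogue of the Janet--Cartan theorem.

\begin{thm} \label{thm:local}
Let $M \subset \C^n$ be a real-analytic strictly pseudoconvex hypersurface with
a real-analytic contact form $\theta$, let $p \in M$, and let $R>1$. Then for
every sufficiently large $\Lambda$, a neighborhood of $p$ in $M$ has a
real-analytic CR embedding into $S^\infty(R)$ that is isometric for
$\Lambda\theta$.
\end{thm}

Both theorems are cases of a general criterion. By a \emph{strictly convex
hypersurface} in $\C^N$ we mean the boundary of a bounded domain
$\{\rho<0\}$, where $\rho$ is a $C^\infty$ function on $\C^N$ with positive
definite real Hessian.

\begin{thm} \label{thm:criterion}
Let $M$ be a strictly pseudoconvex CR manifold with a contact form $\theta$,
both of class $C^\kappa$, and let $K \subset M$ be compact. The following
are equivalent.
\begin{enumerate}[(i)]
\item A neighborhood of $K$ has a $C^\kappa$ CR embedding into some $\C^N$
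whose image lies in a strictly convex hypersurface.
\item A neighborhood of $K$ has a $C^\kappa$ CR embedding into $S^\infty$.
\item For every $R>1$ and every sufficiently large $\Lambda$, a neighborhood of
$K$ has a $C^\kappa$ CR embedding into $S^\infty(R)$ that is isometric for
$\Lambda\theta$.
\end{enumerate}
\end{thm}

In finite dimensions the theorem of Nash \cite{Nash} has no smooth CR analogue.
Forstneri\v{c} \cite{Forstneric:86} and Faran \cite{Faran} showed that some
real-analytic strictly pseudoconvex hypersurfaces admit no holomorphic
embedding into a finite dimensional sphere, and Huang and Zaitsev \cite{HZ}
found algebraic examples. In K\"ahler geometry even infinite dimension does not
help, by the work of Calabi \cite{Calabi}. What remains true there is Tian's
theorem \cite{Tian} that a polarized metric can be approximated by induced
ones. Asymptotic results of this kind for Sasakian and CR manifolds are due to
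Loi and Placini \cite{LP} and to Herrmann, Hsiao, Marinescu, and Shen
\cite{HHMS}.

The closest earlier work is that of Lempert \cite{Lempert:82,Lempert:90}, who
proved that a compact real-analytic strictly pseudoconvex hypersurface embeds
in $S^\infty$. We reprove his theorem along the way, and we claim no novelty
for the bare existence of an embedding of a compact $M$ in either class. To our
knowledge the isometric statements are new, as are the existence of an
embedding for every real-analytic germ and the equivalence of (i) and (ii) for
real-analytic pieces.

The form of the conclusion cannot be improved. No isometric embedding exists
when $R<1$, and when $R=1$ one can exist only if the Reeb flow preserves the CR
structure. The constant $\Lambda$ cannot be taken small, and the target cannot
be taken finite dimensional, even when $M$ is a sphere; see
Remark~\ref{remark:sharp}. We do not compute the least admissible $\Lambda$.

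When the Levi form is indefinite, the natural targets are the hyperquadrics
\begin{equation}
Q(A,B) := \bigl\{ (Z,W) \in \C^A \times \C^B :
\norm{Z}^2-\norm{W}^2 = 1 \bigr\},
\end{equation}
where $\C^\infty$ means $\ell^2$. Grundmeier, Lebl, and Vivas \cite{GLV} proved
that a mapping from a hyperquadric not equivalent to a sphere into
$Q(\infty,B)$, $B<\infty$, has its image in a hyperplane. They also found Levi
indefinite hypersurfaces that do embed in $Q(\infty,1)$ without lying in a
hyperplane. One could therefore hope for an embedding theorem into
$Q(\infty,B)$ with $B$ finite and depending on the hypersurface. There is none.

\begin{thm} \label{thm:indefinite}
Let $n \geq 3$, let $\epsilon_j = \pm 1$, and let $M \subset \C^n$ be given by
\begin{equation} \label{eq:example}
\Im w = e^{\abs{z_1}^2} \Re (z_1\bar{z}_2)
+ \sum_{j=3}^{n-1} \epsilon_j \abs{z_j}^2 .
\end{equation}
Suppose that $B<\infty$ and $A \leq \infty$. A holomorphic mapping defined near
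the origin that takes $M$ into $Q(A,B)$ takes a whole neighborhood of the
origin in $\C^n$ into $Q(A,B)$.
\end{thm}

The Levi form of \eqref{eq:example} at the origin can have any indefinite
nondegenerate signature. On the other hand, the holomorphic decomposition of
D'Angelo \cite{DAngelo:CR} embeds every real-analytic germ transversally in
$Q(\infty,\infty)$. Thus the least $B$ for which $Q(\infty,B)$ receives every
germ of a given signature transversally is $0$ in the definite case and
$\infty$ in every other case. We do not know if a generic indefinite germ
behaves like \eqref{eq:example}.

The local embedding is obtained in section~\ref{section:local} by Lagrange
inversion. Its first step makes a Hermitian form positive by multiplying by a
fixed squared norm, in the spirit of Catlin and D'Angelo \cite{CD}. The other
embeddings are superpositions of peak functions, an idea familiar from the work
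of L{\o}w \cite{Low}. We arrange for the peaks to be Gaussians. The equations
for an isometric embedding then become a moment problem, which we solve exactly
in section~\ref{section:gauss} by means of the backward heat equation.
The proof of Theorem~\ref{thm:indefinite} builds on the idea in \cite{GLV} of
studying a Hermitian form along a complex curve in its zero set, and on
Umehara's observation \cite{Umehara} that forms of finite rank obey
transcendence restrictions.

\section{The basic setup} \label{section:setup}

We write $z\cdot w = \sum z_jw_j$ and $\abs{z}^2 = z \cdot \bar{z}$. All Hilbert
spaces are separable, and we identify them with subspaces of $\ell^2$. A
function is a \emph{squared norm} if it equals $\norm{f}^2$ for a holomorphic
mapping $f$ into a Hilbert space. Direct sums and tensor products show that
sums and products of squared norms are squared norms. So is a locally bounded
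series or integral of squared norms, because a locally bounded mapping with
holomorphic components is holomorphic.

Near a compact subset of a $C^\kappa$ submanifold of $\C^N$, the nearest point
retraction is of class $C^\kappa$. We use it to extend functions off the
submanifold.

\begin{lemma} \label{lemma:isometric}
Let $F \colon M \to S^\infty(R)$ be a smooth CR mapping. Then
$F^*\theta_0 = a\theta$, where $\langle TF,F\rangle = ia$, and $a>0$ if $F$ is
an immersion. For a constant $\Lambda>0$, we have $F^*\theta_0=\Lambda\theta$
and $F^*g_0 = g_{\Lambda\theta}$ if and only if
\begin{equation} \label{eq:isometric}
\langle TF,F\rangle = i\Lambda \qquad \text{and} \qquad
\norm{TF}^2 = \Lambda^2 .
\end{equation}
\end{lemma}

\begin{proof}
For every tangent vector $X$ we have $\Re\langle XF,F\rangle=0$. If $v \in H$,
then $(Jv)F = i\,vF$, and so $\langle vF,F\rangle=0$. Hence
$F^*\theta_0=a\theta$. Since $d\theta_0(X,iY)=2g_0(X,Y)$, we obtain
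\begin{equation}
2g_0(XF,vF) = d(a\theta)(X,Jv) \qquad (X \in TM,\ v \in H).
\end{equation}
Taking $X=v$ shows that $a>0$ for an immersion. If $a=\Lambda$, the identity
says that $F^*g_0$ and $g_{\Lambda\theta}$ agree whenever one argument is in
$H$. The only remaining condition is that $T/\Lambda$ have length one.
\end{proof}

\begin{remark} \label{remark:sharp}
The Cauchy--Schwarz inequality and \eqref{eq:isometric} give $R \geq 1$. If
$R=1$, then $TF=i\Lambda F$, so the flow of $T$ corresponds to multiplication
by $e^{i\Lambda t}$ and preserves the CR structure.

Next let $M$ be the unit sphere in $\C^n$ and $\theta=\theta_0$. Expand $F$ in
homogeneous polynomials $F_k$, and let $m_k$ be the mean of $\norm{F_k}^2$ over
$M$. Then \eqref{eq:isometric} gives $\sum km_k=\Lambda$ and
$\sum k^2m_k=\Lambda^2$, and so $\Lambda \geq 1$. Finally, smooth CR mappings
between finite dimensional spheres are rational \cite{Forstneric:89}. They can
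therefore induce only rational multiples of $\theta_0$.
\end{remark}

On the unit sphere of $\C^N \times \ell^2$, a Gaussian in the first variable is
a squared norm. For $\lambda \geq 1$ and $s \in \C^N$ define the entire mapping
\begin{equation}
\Gamma_{\lambda,s}(z,Z) := e^{\lambda z\cdot\bar{s}-\lambda(1+\abs{s}^2)/2}
\bigoplus_{k=0}^\infty \Bigl(\frac{\lambda^k}{k!}\Bigr)^{1/2} Z^{\otimes k} .
\end{equation}
Then
\begin{equation} \label{eq:gamma}
\langle \Gamma_{\lambda,s}(z,Z),\Gamma_{\lambda,s}(w,W)\rangle
= e^{\lambda(z\cdot\bar{w}+\langle Z,W\rangle-1)}\,
e^{-\lambda(z-s)\cdot(\bar{w}-\bar{s})} .
\end{equation}
The Cauchy estimates on balls of radius $1/(\lambda(1+\abs{s}))$ show that on
bounded sets
\begin{equation} \label{eq:gammader}
\norm{D^k\Gamma_{\lambda,s}} \leq
C_k \lambda^k(1+\abs{s})^k \norm{\Gamma_{\lambda,s}} .
\end{equation}

\section{Squared norms near a point} \label{section:local}

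For a power series $E=\sum c_{\alpha\beta}z^\alpha\bar{z}^\beta$ put
$\norm{E}_1 := \sum\abs{c_{\alpha\beta}}$. This norm is submultiplicative.

\begin{lemma} \label{lemma:buffer}
If $E$ is real-valued and $\norm{E}_1 \leq 1$, then $(1+E)/(1-\abs{z}^2)$ is a
squared norm on the unit ball.
\end{lemma}

\begin{proof}
The function $k=1/(1-\abs{z}^2)$ is a squared norm, and so is
\[
(1-\abs{z_j}^2)k = 1+\sum_{i\neq j}\abs{z_i}^2k .
\]
As $1-\abs{z^\alpha}^2$ is a sum of terms $\abs{z^\gamma}^2(1-\abs{z_j}^2)$,
the function $(1-\abs{z^\alpha}^2)k$ is a squared norm for each $\alpha$. For
$c=\abs{c}e^{i\tau}$ we have
\begin{equation}
\abs{c}+\Re(cz^\alpha\bar{z}^\beta) = \frac{\abs{c}}{2}
\Bigl( \abs{e^{i\tau}z^\alpha+z^\beta}^2
+ (1-\abs{z^\alpha}^2)+(1-\abs{z^\beta}^2) \Bigr).
\end{equation}
Sum over the terms of $E$, add $1-\norm{E}_1$, and multiply by $k$.
\end{proof}

\begin{lemma} \label{lemma:lagrange}
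Let $q(x)=(1-x)e^{6x}$. There is a convergent power series $\sum c_kt^k$ with
positive coefficients such that for small $x$,
\begin{equation} \label{eq:lagrange}
q(x) = \sum_{k=0}^\infty c_k \Bigl(\frac{x}{q(x)}\Bigr)^k .
\end{equation}
\end{lemma}

\begin{proof}
Near the origin $t=x/q(x)$ is a coordinate and $q(x)=x/t$. By the Lagrange
inversion formula, $(k+1)c_k$ is the coefficient of $x^k$ in $q^{k+1}$.
Put $m=k+1$ and $y=q^m=\sum a_jx^j$. From $(1-x)y'=m(5-6x)y$ we obtain
\begin{equation}
(j+1)a_{j+1}=(j+5m)a_j-6ma_{j-1}, \qquad a_0=1, \quad a_{-1}=0 .
\end{equation}
If $j<m$ and $a_j \geq 2a_{j-1} \geq 0$, then
$(j+1)a_{j+1} \geq (j+2m)a_j \geq 2(j+1)a_j$. By induction $a_j \geq 2^j$ for
$j \leq m$.
\end{proof}

\begin{prop} \label{prop:local}
Let $M \subset \C^n$ be a real-analytic strictly pseudoconvex hypersurface,
let $p \in M$, and let $\phi$ be a positive real-analytic function near $p$.
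There is a holomorphic mapping $f$ from a neighborhood of $p$ in $\C^n$ to
$\ell^2$ such that $\norm{f}^2=\phi$ on $M$.
\end{prop}

\begin{proof}
Assume that $p=0$ and $\phi(0)=1$. Choose a strictly plurisubharmonic
real-analytic defining function $\rho$. After a linear change of coordinates,
\begin{equation}
\rho = 2\Re h + 6\abs{z}^2 + E ,
\end{equation}
where $h$ is holomorphic and $E$ vanishes to third order. Replace $\rho(z)$ by
$\delta^{-2}\rho(\delta z)$ and $\phi(z)$ by $\phi(\delta z)$. The form of
$\rho$ is preserved, while $\norm{E}_1$ and $\norm{\phi-1}_1$ become
$O(\delta)$. For small $\delta$, both $\norm{e^E-1}_1$ and
$\norm{\phi e^E-1}_1$ are at most $1$. Put
\begin{equation}
P := \frac{e^\rho}{q(\abs{z}^2)} = \abs{e^h}^2\,\frac{e^E}{1-\abs{z}^2} .
\end{equation}
By Lemma~\ref{lemma:buffer}, $P$ and $\phi P$ are squared norms. The function
$\abs{z}^2P$ vanishes at the origin, so the series
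\begin{equation}
\phi P \sum_{k=0}^\infty c_k \bigl(\abs{z}^2P\bigr)^k
\end{equation}
converges uniformly near the origin, and it is a squared norm. On $M$ we have
$P=1/q(\abs{z}^2)$, and by \eqref{eq:lagrange} the series equals $\phi$.
\end{proof}

Taking $\phi=1-\abs{z-p}^2$, we obtain a holomorphic embedding $(z-p,f)$ that
sends a neighborhood of $p$ in $M$ into $S^\infty$.

\section{Superpositions of Gaussians} \label{section:gauss}

Fix a compact set $K \subset \C^N$. Let $\Delta$ be the Laplacian on $\R^{2N}$,
and let
\begin{equation}
G_\lambda u(z) := \Bigl(\frac{\lambda}{\pi}\Bigr)^N
\int_{\C^N} e^{-\lambda\abs{z-s}^2}u(s)\,ds = e^{\Delta/4\lambda}u(z).
\end{equation}
A \emph{weight} is a bounded continuous real function $\psi(\lambda,s)$ on
$(0,\infty)\times\C^N$ that vanishes for $\lambda \leq 1$ and decays as follows
when $\lambda\to\infty$.
\begin{itemize}
\item If $\kappa=\infty$, then $\psi=O(\lambda^{-\infty})$ uniformly in $s$.
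\item If $\kappa=\omega$, then $\psi=O(\lambda^{-4})$ uniformly in $s$, and
$\psi$ decays exponentially, uniformly on a neighborhood of $K$.
\end{itemize}
In the second case $G_\lambda\psi$ and each of its derivatives in $z$ decay
exponentially on a smaller neighborhood of $K$. The \emph{moments} of a weight
are the functions
\begin{equation}
\mu_j[\psi] := \int_0^\infty \lambda^j\, G_\lambda\psi(\lambda,\cdot)\,d\lambda ,
\qquad j=0,1,2.
\end{equation}
Let $\sM$ be the set of $\nu\in\R^3$ with $\nu_0>0$, $\nu_1>0$, and
$\nu_0\nu_2>\nu_1^2$. It is the interior of the convex cone generated by the
vectors $(1,t,t^2)$, $t>0$.

The next lemma prescribes the moments of a nonnegative weight. We allow a small
perturbation of the data, to be used in two different ways later.

\begin{lemma} \label{lemma:moments}
Let $\Omega$ be a neighborhood of $K$ and let $\nu\colon\Omega\to\sM$ be of
class $C^\kappa$. Let $A_k$ be positive constants, of the form $A^{k+1}k!$ if
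$\kappa=\omega$, and let $\sB$ be the Banach space of smooth
$\eta\colon\Omega\to\R^3$ with
\[
\norm{\eta} := \sup_\alpha\, \sup_\Omega\,
\abs{\partial^\alpha\eta}/A_{\abs{\alpha}} < \infty .
\]
There are $\delta,t_0,C>0$ and a neighborhood $\Omega'$ of $K$ such that for
every large $\Lambda$ there is an affine mapping $\eta\mapsto\psi_\eta$ from
$\sB$ to weights with the following properties.
\begin{enumerate}[(a)]
\item $\mu_j[\psi_\eta]=\Lambda^j(\nu_j+\eta_j)$ on $\Omega'$ for $j=0,1,2$.
\item $\psi_\eta=0$ for $\lambda\leq t_0\Lambda$, and
$\sup\abs{\psi_\eta}\leq C(1+\norm{\eta})$.
\item $\psi_\eta\geq0$ if $\norm{\eta}\leq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: The main term.}
Shrink $\Omega$ so that $\nu(\Omega)$ is relatively compact in $\sM$. By
approximating point masses, we find nonnegative
$\omega_1,\ldots,\omega_m\in C_c^\infty(0,\infty)$ whose moment vectors
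$\mathbf{m}_i=(\int t^j\omega_i\,dt)_{j=0,1,2}$ generate a cone containing the
closure of $\nu(\Omega)$ in its interior. Choose $t_0$ so that they are
supported in $(4t_0,\infty)$. Choose a nonnegative
$\omega_0\in C_c^\infty(t_0,\infty)$, positive on $[2t_0,4t_0]$, and so small
that the values of $\nu-\mathbf{m}_0$ are still interior to the cone.

Write $\nu-\mathbf{m}_0=\sum_{i\geq1}\phi_i\mathbf{m}_i$ with positive
coefficients of class $C^\kappa$; for instance, take those that maximize
$\sum\log\phi_i$. Using a fixed linear right inverse of
$(c_i)\mapsto\sum c_i\mathbf{m}_i$, we add to the $\phi_i$ terms linear in
$\eta$ to obtain
\begin{equation} \label{eq:profile}
\nu+\eta=\mathbf{m}_0+\sum_{i=1}^m\phi_i\mathbf{m}_i .
\end{equation}
Now replace $\phi_i$ by $\chi\phi_i+1-\chi$, where $\chi$ is a cutoff supported
in $\Omega$ and equal to $1$ on a neighborhood $\Omega'$ of $K$. The $\phi_i$
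are then defined on $\C^N$, and \eqref{eq:profile} holds on $\Omega'$. For a
small $\delta\leq1$ they have a positive lower bound when
$\norm{\eta}\leq\delta$.

\emph{Step 2: The backward heat equation.}
Put $\sD=\partial_\lambda-\Delta/(4\lambda^2)$, so that
\begin{equation} \label{eq:commute}
\partial_\lambda (G_\lambda v) = G_\lambda \sD v .
\end{equation}
Let $\phi$ be one of the $\phi_i$, and put $f_k=(-\Delta/4)^k\phi/k!$. The
series $\sum f_k\lambda^{-k}$ solves $\sD v=0$ formally. Fix a smooth $\chi_0$
that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and consider
\begin{equation}
v=\phi+\sum_{k=1}^\infty\chi_0(\lambda/\lambda_k)f_k\lambda^{-k}.
\end{equation}
If the $\lambda_k$ increase fast enough, as in Borel's lemma, then $v$ has the
formal series as its asymptotic expansion, together with all derivatives. Hence
\begin{equation} \label{eq:v}
v=\phi+O(\lambda^{-1}), \qquad \sD^lv=O(\lambda^{-\infty})
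\quad (l=1,2,3),
\end{equation}
uniformly on $\C^N$.

If $\kappa=\omega$, then
$\abs{\partial^\alpha f_k}\leq C_\alpha(A'k)^k$ near $K$, and there we can
instead take $\lambda_k=eA'k$. This is the usual summation of an analytic
symbol \cite{Sjostrand}. The $k$-th term and its derivatives are $O(e^{-k})$,
the asymptotic expansion is the same, and in $\sD v$ all terms cancel except
those with $k\geq\lambda/(2eA')-1$. Patch the two functions by a cutoff in $s$.
As their difference is $O(\lambda^{-\infty})$ with all derivatives,
\eqref{eq:v} is preserved. In addition, for some $\epsilon>0$ and a
neighborhood $\Omega_1$ of $K$,
\begin{equation} \label{eq:vexp}
\sD^lv=O(e^{-2\epsilon\lambda}) \quad \text{on } \Omega_1 \qquad (l=1,2,3).
\end{equation}

Call the resulting functions $v_i$. The $\lambda_k$ can be chosen independently
of $\eta$. Then $v_i$ is affine in $\eta$, and the constants in \eqref{eq:v}
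and \eqref{eq:vexp} are $O(1+\norm{\eta})$. By \eqref{eq:commute} and
\eqref{eq:v}, the function $G_\lambda v_i-\phi_i$ and its first three
derivatives in $\lambda$ are $O(\lambda^{-\infty})$.

\emph{Step 3: A barrier.}
We construct $b(\lambda,s)$ for large $\lambda$ such that
$b,\sD b,\sD^2b,\sD^3b$ decay like weights, $-\sD^3b>0$, and
\begin{equation} \label{eq:barrier}
\lambda^2\abs{\sD^lv_i}=o(-\sD^3b) \qquad (l=1,2,3),
\end{equation}
uniformly in $s$ and in $\norm{\eta}\leq1$.

If $\kappa=\infty$, let $w(\lambda)^2$ be a positive, continuous, rapidly
decreasing majorant of the left side of \eqref{eq:barrier}. Take
$b=\frac12\int_\lambda^\infty(t-\lambda)^2w(t)\,dt$, so that $-\sD^3b=w$.

If $\kappa=\omega$, choose $c\in C_c^\infty(\Omega_1)$ with
$0\leq c\leq\epsilon$ and $c>0$ on $K$. For $\lambda\geq\beta\geq4$ put
\begin{equation}
b=\lambda^{-\beta}e^{-\lambda c}, \qquad
\sigma=\frac{\beta}{\lambda}+c+\frac{\abs{\nabla c}^2}{4}.
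\end{equation}
For any function $p(\lambda,s)$ we compute
\begin{equation} \label{eq:symbol}
-\sD(pb)=\Bigl(\sigma p-\partial_\lambda p-\frac{p\,\Delta c}{4\lambda}
-\frac{\nabla c\cdot\nabla p}{2\lambda}+\frac{\Delta p}{4\lambda^2}\Bigr)b .
\end{equation}
Say that $p\in S^l$ if
$\abs{\partial_\lambda^i\partial_s^\alpha p}\leq
C_{i\alpha}\lambda^{-i}\sigma^{l-\abs{\alpha}/2}$ for all $i,\alpha$, with
constants independent of $\beta$. As $\sigma$ is bounded and
$\abs{\nabla c}\leq2\sigma^{1/2}$, we have $\sigma\in S^1$,
$\nabla c\in S^{1/2}$, $\Delta c\in S^0$, and $\lambda^{-1}\in\beta^{-1}S^1$.
So for $p\in S^l$ the last four terms in the parentheses in \eqref{eq:symbol}
lie in $\beta^{-1}S^{l+1}$. By induction
\begin{equation}
(-\sD)^lb=\sigma^lb\,\bigl(1+O(1/\beta)\bigr) \qquad (l\leq3).
\end{equation}
Fix $\beta$ so large that $-\sD^3b\geq\lambda^{-\beta-3}e^{-\lambda c}$. Then
\eqref{eq:barrier} follows from \eqref{eq:vexp} on $\Omega_1$, and from
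\eqref{eq:v} off $\Omega_1$, where $c=0$.

\emph{Step 4: The weight.}
Let $W_i(\lambda)$ vanish near $0$ and satisfy
$W_i'''=\Lambda^{-1}\omega_i(\lambda/\Lambda)$. Define
\begin{equation}
\psi_\eta=\frac1\Lambda\,\omega_0\Bigl(\frac\lambda\Lambda\Bigr)
+\sum_{i=1}^m\sD^3(W_iv_i)
-\sD^3\Bigl(\chi_0\Bigl(\frac{\lambda}{2t_0\Lambda}\Bigr)b\Bigr).
\end{equation}
The Leibniz rule holds for $\sD$ when one factor depends only on $\lambda$.
Also $W_i$, $W_i'$, $W_i''$ are $O(\lambda^2)$ uniformly in $\Lambda$. Hence
$\psi_\eta$ is a weight satisfying (b).

By \eqref{eq:commute},
\begin{equation}
G_\lambda\sD^3(W_iv_i)=W_i'''\phi_i
+\partial_\lambda^3\bigl(W_i\,(G_\lambda v_i-\phi_i)\bigr).
\end{equation}
After multiplication by $\lambda^j$, $j\leq2$, the last term integrates to zero
by parts. For the same reason the barrier has zero moments. Now (a) follows
from \eqref{eq:profile}.

Let $\norm{\eta}\leq\delta$. For $\lambda\leq2t_0\Lambda$ only the first term
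of $\psi_\eta$ is present. For $2t_0\Lambda\leq\lambda\leq4t_0\Lambda$ the
first term is at least a positive constant times $\Lambda^{-1}$, the second is
zero, and the third is $O(\Lambda^{-4})$. For $\lambda\geq4t_0\Lambda$ we have
$W_i'''v_i\geq0$, and by \eqref{eq:barrier} the remaining terms of
$\sD^3(W_iv_i)$ are dominated by $-\sD^3b$. So (c) holds for large $\Lambda$.
\end{proof}

\section{Embeddings into the Hilbert sphere} \label{section:global}

In this section we prove that (i) and (ii) of Theorem~\ref{thm:criterion} are
equivalent.

Suppose first that $K \subset M\subset\Sigma$, where $\Sigma=\{\rho=0\}$ is a
strictly convex hypersurface in $\C^N$. After a dilation $\Sigma$ lies in the
open unit ball. If $\kappa=\omega$, we may assume that $\rho$ is real-analytic
near $K$. Indeed, near $K$ we can write $\rho(x)$ as the real scalar product of
a smooth vector $a(x)$ with $x-\Pi_Mx$, where $\Pi_M$ is the nearest point
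retraction onto $M$. Approximate $a$ in $C^2$ by a polynomial and patch with a
cutoff. The new function still vanishes on $M$ and is strictly convex.

Let $\Pi$ be the nearest point retraction onto $\Sigma$. We first show that
Gaussians are nearly squared norms on $\Sigma$.

\begin{lemma} \label{lemma:approx}
There are a neighborhood $\Omega$ of $K$, constants $A_k$ as in
Lemma~\ref{lemma:moments}, and holomorphic mappings $F_{\lambda,s}$ from a fixed
neighborhood of $\Sigma$ to $\ell^2$, depending measurably on $s\in\C^N$ and on
large $\lambda$, with the following properties.
\begin{enumerate}[(a)]
\item The functions $e_{\lambda,s}(z)=
\norm{F_{\lambda,s}(\Pi z)}^2-e^{-\lambda\abs{\Pi z-s}^2}$ satisfy
\[
\Bigl(\frac{\lambda}{\pi}\Bigr)^N\int_{\C^N}
\sup_\Omega\abs{\partial^\alpha e_{\lambda,s}}\,ds
\leq A_{\abs{\alpha}}\lambda^{-2}.
\]
\item If $\psi\geq0$ is a weight supported where $\lambda$ is large, then
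$\bigl((\lambda/\pi)^{N/2}\psi^{1/2}F_{\lambda,s}\bigr)_{\lambda,s}$ is a
$C^\kappa$ CR mapping from a neighborhood of $K$ in $\Sigma$ to
$L^2(d\lambda\,ds;\ell^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa=\infty$. Multiply $\rho$ by a constant so that
$\varphi=\rho-\abs{z}^2$ has positive definite Hessian on the closed unit ball.
Let $l_y$ be the real affine function tangent to $\varphi$ at $y$, and put
\begin{equation}
P_\lambda(z)=\lambda^N\int_{\abs{y}<1}e^{\lambda l_y(z)}a_\lambda(y)\,dy .
\end{equation}
As a function of $y$, the phase $\varphi(z)-l_y(z)$ has a unique and
nondegenerate minimum at $y=z$, with value zero. By Laplace's method,
$e^{-\lambda\varphi}P_\lambda\sim\sum\lambda^{-k}L_ka_\lambda$ in $C^\infty$
near $\Sigma$. Here the $L_k$ are differential operators and $L_0$ is
multiplication by a positive function. Solving recursively and using Borel's
lemma, we find $a_\lambda>0$ such that
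$e^{-\lambda\varphi}P_\lambda=1+O(\lambda^{-\infty})$ in $C^\infty$ near
$\Sigma$.

Each $e^{\lambda l_y}$ is the squared modulus of the exponential of a complex
affine function. Thus $P_\lambda$ is a squared norm, and we define
$F_{\lambda,s}$ accordingly by
\begin{equation}
\norm{F_{\lambda,s}}^2
=P_\lambda\,\abs{e^{\lambda z\cdot\bar{s}}}^2e^{-\lambda\abs{s}^2}
=\bigl(e^{-\lambda\varphi}P_\lambda\bigr)\,e^{\lambda\rho}\,
e^{-\lambda\abs{z-s}^2}.
\end{equation}
Property (a) follows. The mappings $F_{\lambda,s}$ satisfy the estimate
\eqref{eq:gammader}, and (b) follows from the rapid decay of $\psi$.

Now let $\kappa=\omega$. By Proposition~\ref{prop:local} we can cover $K$ by
finitely many balls $B_i$, centered on $K$, with holomorphic mappings $f_i$ on
the concentric balls $4B_i$ such that $\sigma_i=\abs{z}^2+\norm{f_i}^2-1$
vanishes on $\Sigma$. Comparing Levi forms shows that $\sigma_i/\rho$ is
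positive on $\Sigma$. So we may assume that $\sigma_i\leq C_0\rho_+$ on $4B_i$,
where $\rho_+=\max(\rho,0)$. Let $r$ be the least radius of the $B_i$, and let
$V$ be the bounded convex domain $\{\rho<r^2/2C_0\}$.

If $s$ lies in no $B_i$, put $F_{\lambda,s}=0$. Otherwise take the first $i$
with $s\in B_i$, and let $g(z)=\Gamma_{\lambda,s}(z,f_i(z))$. By
\eqref{eq:gamma}, $\norm{g}^2=e^{\lambda(\sigma_i-\abs{z-s}^2)}$, which is at
most $e^{-\lambda r^2/2}$ on $V\cap(4B_i\setminus2B_i)$. Let $\chi_i$ be a
cutoff supported in $3B_i$ and equal to $1$ on $2B_i$. Let $u$ be the minimal
$L^2$ solution of $\bar\partial u=g\,\bar\partial\chi_i$ on $V$, taken
componentwise. H\"ormander's $L^2$ estimate \cite{Hormander} and the interior
estimate for $\bar\partial$ give $\norm{u}\leq Ce^{-\lambda r^2/4}$ on a fixed
neighborhood of $\Sigma$. Put $F_{\lambda,s}=\chi_ig-u$. Near $\Sigma$,
\begin{equation} \label{eq:Fbound}
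\norm{F_{\lambda,s}(z)}^2\leq
2e^{\lambda(C_0\rho_+(z)-\abs{z-s}^2)}+Ce^{-\lambda r^2/2},
\end{equation}
and the last term is needed only for $s$ in a bounded set. As $G_\lambda\psi$
decays exponentially near $K$, the mapping in (b) is bounded, and hence
holomorphic, on a neighborhood of $K$ in $\C^N$.

To prove (a) we polarize. Let $z$ and $w$ be within a small distance $\tau$ of
the same point of $K$, with $\rho(z,\bar{w})=0$, and consider
\begin{equation} \label{eq:polarized}
\langle F_{\lambda,s}(z),F_{\lambda,s}(w)\rangle
-e^{-\lambda(z-s)\cdot(\bar{w}-\bar{s})}.
\end{equation}
Suppose that $z,w\in2B_i$, where $i$ is the index chosen for $s$. Then
$\sigma_i(z,\bar{w})=0$, and by \eqref{eq:gamma} the second term equals
$\langle g(z),g(w)\rangle$. Every remaining term contains $u$. Since
$\norm{g}\leq e^{C\tau\lambda}$ at $z$ and $w$, the expression
\eqref{eq:polarized} is exponentially small when $\tau$ is small. In every
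other case $\abs{z-s}$ and $\abs{w-s}$ are bounded below independently of
$\tau$. The first term of \eqref{eq:polarized} is then zero or, by
\eqref{eq:Fbound}, exponentially small. The second is at most
$e^{-\lambda\abs{z-s}^2/2}$ in modulus.

Thus the supremum of \eqref{eq:polarized} over such $(z,w)$, integrated in $s$,
is exponentially small. If $\Omega$ is small, then the complexification of
$\Pi$ takes a complex neighborhood of $\overline{\Omega}$ into this set of
pairs. The Cauchy estimates give (a).
\end{proof}

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
Take $\Omega$ inside the unit ball, and apply Lemma~\ref{lemma:moments} with
the constants $A_k$ of Lemma~\ref{lemma:approx} and with
$\nu=(1-\abs{z}^2)(1,1,2)$. For a weight $\psi$ supported in
$\lambda\geq t_0\Lambda$ put
\begin{equation}
\sE\psi=\iint\Bigl(\frac\lambda\pi\Bigr)^N\psi(\lambda,s)\,e_{\lambda,s}
\,ds\,d\lambda .
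\end{equation}
By Lemma~\ref{lemma:approx}(a), the norm of $(\sE\psi,0,0)$ in $\sB$ is at most
$(t_0\Lambda)^{-1}\sup\abs{\psi}$. For large $\Lambda$ the affine mapping
$\eta\mapsto-(\sE\psi_\eta,0,0)$ is therefore a contraction of $\sB$, and its
fixed point $\eta$ has norm $O(1/\Lambda)$. In particular $\psi_\eta\geq0$.
Let $f$ be the mapping of Lemma~\ref{lemma:approx}(b) for this weight. On
$\Sigma$ near $K$,
\begin{equation}
\norm{f}^2=\mu_0[\psi_\eta]+\sE\psi_\eta=1-\abs{z}^2+\eta_0+\sE\psi_\eta
=1-\abs{z}^2 .
\end{equation}
So $(z,f)$ is the required embedding.
\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)}]
Let $\Phi$ be the embedding. Its truncations converge to it in $C^2$ on a
compact neighborhood of $K$. So for some $N_0$ the mapping
$(\Phi_1,\ldots,\Phi_{N_0})$ embeds a neighborhood of $K$, and
$\tau_N=\sum_{j>N}\abs{\Phi_j}^2$ tends to zero in $C^2$ there. Using this
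embedding, extend $\tau_N$ from a fixed smaller neighborhood of $K$ to a
compactly supported smooth function $\tilde\tau_N$ on $\C^{N_0}$ that tends to
zero in $C^2$. For large $N$ the function
$\abs{z}^2-1+\tilde\tau_N(z_1,\ldots,z_{N_0})$ is strictly convex on $\C^N$,
and it vanishes on the image of $(\Phi_1,\ldots,\Phi_N)$.
\end{proof}

\section{Isometric embeddings} \label{section:isometric}

Clearly (iii) implies (ii). It remains to turn an arbitrary embedding into an
isometric one.

\begin{proof}[Proof that {\rm(ii)} implies {\rm(iii)}]
Write the given embedding as $\Phi=(z,Z)$, where the finitely many components
$z=(z_1,\ldots,z_N)$ already embed a neighborhood of $K$. We identify this
neighborhood with its image in $\C^N$. For a weight $\psi\geq0$ define
\begin{equation}
F=\Bigl(\Bigl(\frac\lambda\pi\Bigr)^{N/2}\psi(\lambda,s)^{1/2}\,
\Gamma_{\lambda,s}\circ\Phi\Bigr)_{\lambda,s}.
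\end{equation}
By \eqref{eq:gamma},
\begin{equation} \label{eq:kernel}
\langle F(p),F(p')\rangle=\int_0^\infty
e^{\lambda(\langle\Phi(p),\Phi(p')\rangle-1)}\,
u_\lambda\bigl(z(p),\overline{z(p')}\bigr)\,d\lambda ,
\end{equation}
where $u_\lambda(z,\bar{w})$ is the polarization of $G_\lambda\psi$.

If $\kappa=\infty$, then $F$ is a smooth CR mapping by \eqref{eq:gammader}. If
$\kappa=\omega$, then $G_\lambda\psi$ decays exponentially near $K$. So
\eqref{eq:kernel} shows that $F$ is bounded, and hence holomorphic, on a
neighborhood of $K$ in the ambient complex manifold. If $\psi\not\equiv0$, then
$F$ is injective near $K$, since it determines $e^{\lambda z\cdot\bar{s}}$ for
an open set of $(\lambda,s)$.

By Lemma~\ref{lemma:isometric}, $\langle T\Phi,\Phi\rangle=ia$ with $a>0$. Put
$\zeta=\sum_j(Tz_j)\,\partial/\partial z_j$ and $\mu_j=\mu_j[\psi]$. Apply $T$
to \eqref{eq:kernel} in one or both variables, and set $p'=p$. We obtain
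\begin{equation} \label{eq:jets}
\begin{aligned}
\norm{F}^2&=\mu_0,\\
\langle TF,F\rangle&=ia\mu_1+\zeta\mu_0,\\
\norm{TF}^2&=a^2\mu_2+\norm{T\Phi}^2\mu_1+2a\Im(\zeta\mu_1)
+\sum_{j,k}(Tz_j)\overline{(Tz_k)}\,
\frac{\partial^2\mu_0}{\partial z_j\partial\bar{z}_k}.
\end{aligned}
\end{equation}
Extend $a$ to a positive $C^\kappa$ function near $K$ in $\C^N$. Then let $h$
be a $C^\kappa$ extension of
\begin{equation}
a^{-3}\norm{T\Phi}^2+2a^{-1}\Im\bigl(\zeta(a^{-1})\bigr).
\end{equation}
The vector $\nu=(R^2,a^{-1},a^{-2})$ lies in $\sM$ precisely because $R>1$.
Choose $\Omega$ and the $A_k$ so that $(0,0,h)\in\sB$, and apply
Lemma~\ref{lemma:moments} with $\eta=(0,0,-h/\Lambda)$. For large $\Lambda$ we
get a weight $\psi\geq0$ such that, on a neighborhood of $K$ in $\C^N$,
\begin{equation}
\mu_0=R^2,\qquad \mu_1=\frac{\Lambda}{a},\qquad
\mu_2=\frac{\Lambda^2}{a^2}-\Lambda h .
\end{equation}
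Now \eqref{eq:jets} reads $\norm{F}=R$, $\langle TF,F\rangle=i\Lambda$, and
$\norm{TF}^2=\Lambda^2$. By Lemma~\ref{lemma:isometric}, $F$ is isometric for
$\Lambda\theta$. Being an injective immersion near $K$, it embeds a
neighborhood of $K$.
\end{proof}

This completes the proof of Theorem~\ref{thm:criterion}.

\begin{proof}[Proof of Theorems \ref{thm:nash} and \ref{thm:local}]
Forn{\ae}ss \cite{Fornaess} proved that if $D$ is a relatively compact strictly
pseudoconvex domain with smooth boundary in a Stein space, then a holomorphic
embedding of a neighborhood of $\overline{D}$ into some $\C^N$ takes
$\partial D$ into a strictly convex hypersurface. So (i) holds with $K=M$ in the
setting of Theorem~\ref{thm:nash}. In the setting of Theorem~\ref{thm:local},
Proposition~\ref{prop:local} gives (ii) with $K=\{p\}$.
\end{proof}

\section{Hyperquadrics in Hilbert space} \label{section:hyperquadrics}

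As in \cite{GLV}, we regard a real-analytic function as a Hermitian form through
its matrix of Taylor coefficients. We say that it has at most $k$ negative
eigenvalues if every finite principal submatrix does. This property is preserved
under coefficientwise limits.

\begin{proof}[Proof of Theorem~\ref{thm:indefinite}]
Let $(f,g)$ be the mapping, with $g$ taking values in $\C^B$. The form
$r=\norm{f}^2-\norm{g}^2-1$ has at most $B+1$ negative eigenvalues. Write
$r=q\rho$, where $\rho$ is the left side of \eqref{eq:example} minus the right
side. We suppose that $q\not\equiv0$ and derive a contradiction.

Give $z_1$ the weight $0$, give $z_2$ and $w$ the weight $2$, and give the other
$z_j$ the weight $1$. Every monomial in the variables and their conjugates has
a holomorphic and an antiholomorphic weight, and $\rho$ is homogeneous of total
weight $2$. Let $r_0=q_0\rho$ be the part of $r$ of least total weight $m$. It
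is a limit of positive multiples of dilates of $r$, so it too has at most $B+1$
negative eigenvalues.

Let $j$ be the largest holomorphic weight occurring in $r_0$. Let $r_1$ and
$q_1$ be the parts of $r_0$ and $q_0$ of largest holomorphic weight. Then
\begin{equation}r_1=q_1\Bigl(\frac{w}{2i}-\frac12\,z_2\bar{z}_1e^{z_1\bar{z}_1}\Bigr).
\end{equation}
As $q_0$ is real and has total weight $m-2$, we have $j-2\geq(m-2)/2$, and so
$j>m-j$. Hence the principal submatrix of $r_0$ indexed by the monomials of
weights $j$ and $m-j$ has the form
\begin{equation}
\begin{bmatrix}0&C\\C^*&0\end{bmatrix},
\end{equation}
where $C$ is the coefficient matrix of $r_1$. It follows that $C$ has rank at
most $B+1$.

Now $r_1$ is a polynomial in the variables of positive weight and their
conjugates, and each of its coefficients is a finite sum
$\sum a_k(z_1)b_k(\bar{z}_1)$ of convergent power series. Let $\mathbb{K}$ be
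the field generated over $\C$ by the finitely many germs $a_k$ that occur.
Polarize and set $\bar{z}_1=s$. For all but countably many small $s\neq0$ we
obtain a nonzero polynomial over $\mathbb{K}$ that vanishes identically under
the substitution $w=ise^{sz_1}z_2$. Therefore $e^{sz_1}$ is algebraic over
$\mathbb{K}$ for all such $s$.

Exponentials $e^{sz_1}$ whose exponents $s$ are linearly independent over
$\mathbb{Q}$ are algebraically independent over $\C$. As $\mathbb{K}$ has
finite transcendence degree, we have a contradiction. Hence $r\equiv0$.
\end{proof}

\end{document}
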